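\documentclass[10pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\nop}{\mathbf n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nin}{n^{\mathrm{in}}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Nonlocal quantum diffusion far from equilibrium]{Global classical solutions of the nonlocal quantum diffusion equation far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the non-local quantum drift diffusion model (nlQDD) of Degond, M\'ehats and Ringhofer has a unique global, smooth and positive solution, provided that the data vary slowly on the scale of the thermal de Broglie length $\hbar$. The result holds on the torus in every dimension, with external and Poisson potentials. Every smooth positive datum is admissible when $\hbar$ is small, and so are data with density ratios of size $e^{c/\hbar}$. The existence theorems in the literature are one-dimensional, and either start close to equilibrium or stop at the first vacuum.

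We also prove that the local density gradient model approximates nlQDD with error $O(\hbar^4)$, uniformly for all times, and that for our data the discretization of Matthes and Rott converges globally in time. The main step is a bound on $\nabla\log n$, which we obtain without a maximum principle by comparison with the heat flow on all time scales.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and its local approximation}
Using the entropy closure of \cite{DR}, Degond, M\'ehats and Ringhofer \cite{DMR} derived a diffusion equation for quantum particles from a collisional Liouville equation. On $\T^d=\R^d/\Z^d$ it reads
\begin{equation}\label{eq:QDD}
\partial_tn=\nabla\cdot\big(n\nabla(A+U)\big),\qquad n=\nop[A],\qquad U=V+\gamma(-\Delta)^{-1}(n-1).
\end{equation}
Here $n$ is a probability density, $V\in C^\infty(\T^d)$ is given, and $\gamma\ge0$ is the strength of the Coulomb repulsion. The \emph{quantum exponential} $\nop[A]$ is the diagonal of the integral kernel of $\exp(\hbar^2\Delta+A)$. The parameter $\hbar$ is the ratio of the thermal de Broglie length to the size of the domain.

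Thus $A$ is recovered from $n$ by an inverse problem, which degenerates where $n$ vanishes. There is no maximum principle, and the basic question is whether a positive density stays positive.

A formal expansion in $\hbar$, see \cite{DMR}, replaces the relation $n=\nop[A]$ by
\begin{equation}\label{eq:DG}
A=\log n-\frac{\hbar^2}3\frac{\Delta\sqrt n}{\sqrt n}
=\log n-\hbar^2\Big(\frac16\Delta\log n+\frac1{12}|\nabla\log n|^2\Big).
\end{equation}
The result is the \emph{density gradient model} \cite{AI} of semiconductor simulation. Its fourth order part is the Derrida--Lebowitz--Speer--Spohn (DLSS) equation.

\subsection{Main results}
By a classical solution we mean a pair $(n,A)$ that is smooth up to $t=0$, with $n>0$.

\begin{theorem}\label{thm:1}
For each $d\ge1$ there are constants $\varepsilon_d,C_d>0$, and for each $M\ge0$ there is $\Lambda_0=\Lambda_0(d,M)\ge1$, with the following property. Let $\nin$ be a smooth positive probability density on $\T^d$, let $\|V\|_{C^2}+\gamma\|\nin\|_{L^{d+1}}\le M$, and assume that
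\begin{equation}\label{eq:hyp}
\hbar\Lambda\le\varepsilon_d,\qquad\text{where}\quad\Lambda:=\max\big(\Lambda_0,\;C_d\|\nabla\log\nin\|_{L^\infty}\big).
\end{equation}

Then \eqref{eq:QDD} has a unique global classical solution with $n(0)=\nin$, and
\begin{equation}\label{eq:main}
\|\nabla\log n(t)\|_{L^\infty}\le2\Lambda\qquad\text{for all }t\ge0.
\end{equation}
The same is true for the density gradient model. Moreover, the solution of \eqref{eq:QDD} converges uniformly and exponentially fast to the unique equilibrium of unit mass.
\end{theorem}

No closeness to equilibrium is required. Any fixed $V$, $\gamma$ and $\nin$ satisfy \eqref{eq:hyp} for small $\hbar$. The data may also degenerate with $\hbar$: for $\gamma=0$ and small $\hbar$, one can take $\nin$ proportional to $e^{\varphi/\hbar}$ for any smooth $\varphi$ with $|\nabla\varphi|\le\varepsilon_d/C_d$.

The second result justifies the expansion \eqref{eq:DG} on the level of solutions.

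\begin{theorem}\label{thm:2}
Fix $V$, $\gamma$ and a smooth positive probability density $\nin$. Let $n_\hbar$ and $m_\hbar$ be the solutions of \eqref{eq:QDD} and of the density gradient model with this datum.

Then, for every $k\ge0$ and all sufficiently small $\hbar$,
\[
\sup_{t\ge0}\|\log n_\hbar(t)-\log m_\hbar(t)\|_{C^k(\T^d)}\le C\hbar^4,
\]
where $C$ does not depend on $\hbar$.
\end{theorem}

Matthes and Rott \cite[Theorem 1.3]{MR} proved that their spatial discretization converges up to a time $T_*$, and that either $T_*=\infty$ or vacuum forms at $T_*$. The third result decides this alternative for our data.

\begin{theorem}\label{thm:3}
Let $d=1$, $V=0$, $\gamma=0$, and let $\nin$ and $\hbar$ be as in Theorem \ref{thm:1}.

Then $T_*=\infty$, and the whole family of discrete solutions of \cite{MR} converges to the classical solution, locally uniformly on $[0,\infty)\times\T$.
\end{theorem}

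\begin{remark}
We do not exclude vacuum for arbitrary data at fixed $\hbar$. To our knowledge this is undecided even for the one-dimensional DLSS equation, where the question goes back to \cite{BLS}. The scale in \eqref{eq:hyp} is the one at which the dynamics changes character. For instance, linearize the density gradient model with $U=0$ at the solution $\exp(\xi\cdot x+|\xi|^2t)$. The mode $e^{i\eta\cdot x}$ has growth rate $-|\eta|^2+\frac{\hbar^2}6((\xi\cdot\eta)^2-|\eta|^4)$, so slopes with $\hbar|\xi|>\sqrt6$ are unstable.
\end{remark}

\subsection{Earlier results and new ideas}
The inverse problem was solved in one dimension by M\'ehats and Pinaud \cite{MP}; see \cite{Sut} for a many-body version. In any dimension, Duboscq and Pinaud \cite{DP} characterized the entropy minimizer by a quadratic form. Gallego and M\'ehats \cite{GM} solved a time-discrete version of \eqref{eq:QDD}.

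The closest works are \cite{P} and \cite{MR}, both for $d=1$. Pinaud \cite{P} constructed global weak solutions, including the Poisson coupling, and proved their exponential decay, for data of small relative entropy. Matthes and Rott \cite{MR} removed the smallness, but only up to the time $T_*$. Neither paper proves uniqueness.

For the local models there is a global theory of non-negative weak solutions, see \cite{GST,JM,F,MSS}. Classical solutions in one dimension are studied in \cite{BLS,NSS}. As observed in \cite{P}, the monotonicity behind uniqueness for DLSS does not seem to extend to \eqref{eq:QDD}.

Our proof has two parts. First, we write $A$ in terms of $y=\log n$ as a linear elliptic operator of order two, plus a remainder that is controlled by $\nabla y$ alone and is exponentially localized. For this we absorb the Bohm potential into the Laplacian, as in \cite{DP}, and expand the resulting heat kernel. Equation \eqref{eq:QDD} then becomes a singular perturbation of $\partial_ty=\Delta y+|\nabla y|^2$.

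Second, we bound $\nabla y$. Perturbation theory only reaches times of order $\Lambda^{-2}$, which may be of order $\hbar^2$, and its errors add up under iteration. We show instead that on every time scale $n$ agrees with a solution of the heat equation up to a polynomial factor, if the potential is neglected. Logarithms of positive solutions of the heat equation are semi-convex, and so these errors change the Lipschitz constant by an amount that is summable over dyadic scales.

The use of exponential weights comes from Davies \cite{Da}, and that of powers on both sides of one from Moser \cite{Mo}. Passing a Lipschitz bound from large to small scales is in the spirit of Avellaneda and Lin \cite{AL}.

\subsection{Outline}
Section \ref{sec:basics} collects preliminaries, and Section \ref{sec:inv} inverts the quantum exponential. Section \ref{sec:short} treats short times. Global existence and \eqref{eq:main} are proved in Section \ref{sec:global}. Section \ref{sec:limits} contains the convergence to equilibrium and the proofs of Theorems \ref{thm:2} and \ref{thm:3}.

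\section{Notation and preliminaries}\label{sec:basics}

\subsection{Functions and norms}
Functions on $\T^d_L=\R^d/L\Z^d$ are identified with $L$-periodic functions on $\R^d$, and integrals over a torus are normalized to total mass one. We write $\|\cdot\|$ for the supremum norm and the associated operator norms, and $\Gamma_t$ for the kernel of $e^{t\Delta}$ on $\R^d$. The space $\Lip$ consists of the complex Lipschitz functions on $\R^d$ modulo constants, with norm $\|\nabla y\|$. Unless stated otherwise, constants depend only on $d$ and on orders of differentiation.

A \emph{norm of rate $\alpha$} is either the supremum norm or $\|f\|_*=\|\omega f\|_{L^2(\R^d)}$, where $0<\omega\in L^2(\R^d)$ and $\log\omega$ is $\alpha$-Lipschitz. It satisfies
\begin{equation}\label{eq:shift}
\|f(\cdot+v)\|_*\le e^{\alpha|v|}\|f\|_*\qquad\text{for all }v\in\R^d.
\end{equation}

\subsection{The quantum exponential}
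Let $b$ be the Brownian bridge with $\mathbb E\,b^i_sb^j_{s'}=2s(1-s')\delta_{ij}$ for $s\le s'$. On $\T^d_L$, the Feynman--Kac formula reads
\begin{equation}\label{eq:FK}
\nop[A](x)=\sum_{\ell\in L\Z^d}\Gamma_{\hbar^2}(\ell)\;\mathbb E\exp\int_0^1A(x+s\ell+\hbar b_s)\dd s .
\end{equation}

\begin{lemma}\label{lem:convex}
Let $A,\tilde A$ be real and continuous, and put $n=\nop[A]$, $m=\nop[\tilde A]$, $W=\tilde A-A$. The derivative $\nop'[A]$ is symmetric in $L^2$, we have $\int\nop'[A]W=\int nW$, and
\begin{equation}\label{eq:convex}
m\ge n+\nop'[A]W,\qquad\int n\log\frac nm\le\int n(A-\tilde A).
\end{equation}
Moreover, $m=n$ implies $\tilde A=A$.
\end{lemma}

\begin{proof}
Let $G_s$ be the kernel of $e^{s(\hbar^2\Delta+A)}$. By Duhamel's formula, $\nop'[A]$ has the symmetric kernel $\int_0^1G_s(x,z)G_{1-s}(x,z)\dd s$. Since $\nop'[A]1=n$, the integral identity follows.

Jensen's inequality in \eqref{eq:FK} gives $\log(m/n)\ge\nop'[A]W/n$, strictly unless $W$ is constant. This implies \eqref{eq:convex}. If $m=n$ and $W$ were not constant, we would get $\int nW<0$, and by symmetry $\int nW>0$. So $W$ is constant, and hence zero.
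\end{proof}

\subsection{Fourier multipliers}
For $\hbar=1$ and on $\R^d$, the linearization of $\log\nop$ at zero is $K:=\int_0^1e^{s(1-s)\Delta}\dd s$. Define the Fourier multiplier $J$, with symbol $j(\xi)$, by
\[
K^{-1}=1-J\Delta .
\]
Let $J_\hbar$ have the symbol $j(\hbar\xi)$, and put
\[
S(t)=\exp\big(t(\Delta-\hbar^2J_\hbar\Delta^2)\big),\qquad\lambda_t=(\hbar^2t)^{1/4}.
\]
The following lemma is proved in the appendix.

\begin{lemma}\label{lem:J}
We have $\inf j>0$ and $Jf=\frac12f+g*f$, where $\int e^{\alpha_0|x|}(|g|+|\nabla g|)\dd x<\infty$ for some $\alpha_0>0$. For all $t,\hbar>0$ and $k\ge0$,
\begin{align}
\|\nabla^kS(t)\|&\le C\min(t^{-1/2},\lambda_t^{-1})^k,\label{eq:S1}\\
\|\nabla^k(S(t)-e^{t\Delta})\|&\le Ct^{-k/2}\min(1,\hbar^2/t).\label{eq:S2}
\end{align}
These two bounds also hold if $J$ is replaced by the constant $\frac16$.
\end{lemma}

\section{The inverse of the quantum exponential}\label{sec:inv}

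The remainder $Q$ below is defined for non-periodic arguments as well. This is needed for the test functions in Section \ref{sec:global}.

\begin{proposition}\label{prp:Q}
There is $\hbar_1>0$ with the following property. For $\hbar\le\hbar_1$ and $L\ge1$ there is a holomorphic map $Q:\{y\in\Lip:\|\nabla y\|<4\}\to L^\infty(\R^d)$, which commutes with translations and is real on real functions, such that:
\begin{enumerate}
\item If $y$ is real, smooth and $L$-periodic, then $e^y=\nop[A]$ on $\T^d_L$ for the smooth potential
\begin{equation}\label{eq:closure}
A=y+\hbar^2\big(Q[y]-J_\hbar\Delta y\big)+\tfrac d2\log(4\pi\hbar^2).
\end{equation}
\item $Q$ and each of its Fr\'echet derivatives are bounded, uniformly in $\hbar$ and $L$.
\item $\|Q[y]-Q[\tilde y]\|_*\le C\|\nabla(y-\tilde y)\|_*$ for every norm of rate $d+5$.
\end{enumerate}
\end{proposition}

Translation invariance turns (2) into spatial regularity. If $y\in C^{k+1}$ is periodic, then $v\mapsto y(\cdot+v)$ is of class $C^k$ with values in $\Lip$. Hence $Q[y]\in C^k$, and $\partial^\beta Q[y]$ is a sum of terms $Q^{(i)}[y](\partial^{\beta_1}y,\dots,\partial^{\beta_i}y)$ with $\beta_1+\dots+\beta_i=\beta$. By interpolation,
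\begin{equation}\label{eq:tameQ}
\|Q[y]\|_{C^k}\le C(1+\|\nabla y\|_{C^k}).
\end{equation}
Similarly, (3) gives $\|\nabla Q[y]\|\le C\|D^2y\|$ whenever $\nabla y$ is Lipschitz.

\subsection{A Dyson series}
Until the last step of the proof, we scale $\hbar$ to one, so that the period is $L'=L/\hbar$. For $a=(y,h)\in\Lip\times L^\infty$, let $\|a\|_*=\|\nabla y\|_*+\|h\|_*$. For a fixed $z\in\R^d$, put
\[
\mathcal W_af=\nabla y\cdot\nabla f+\big(y-y(z)+h\big)f .
\]
Let $\Psi_0^\theta(x,z)=\Gamma_\theta(x-z)$. For $k\ge1$ and $a_1,\dots,a_k$, define
\[
\Psi_k^\theta(\cdot,z)=\theta^k\int_{\Sigma_k}e^{\theta s_k\Delta}\mathcal W_{a_k}\cdots e^{\theta s_1\Delta}\mathcal W_{a_1}\Gamma_{\theta s_0}(\cdot-z)\dd s,
\]
where $\Sigma_k=\{s_l>0,\ s_0+\dots+s_k=1\}$. We write $\Psi_k=\Psi_k^{1/2}$.

\begin{lemma}\label{lem:dyson}
Let $\Phi$ be one of $\Psi_k$, $\nabla_x\Psi_k$, $\Delta_x\Psi_k$. For every norm of rate $\alpha_0$, every $v\in\R^d$ and $1\le i\le k$,
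\[
\|\Phi(\cdot,\cdot+v)\|_*\le C^ke^{-|v|^2/10}\,\|a_i\|_*\prod_{l\ne i}\|a_l\| .
\]
\end{lemma}

\begin{proof}
We allow complex $\theta$ with $|\theta-\frac12|\le\frac14$. Then $\operatorname{Re}(1/\theta)\ge\frac43$, and therefore
\[
|\Gamma_{\theta s}(v)|+|\nabla\Gamma_{\theta s}(v)|\le Cs^{-1/2}\,\Gamma_{2s}(v)\,e^{-|v|^2/(8s)}\qquad\text{for }0<s\le1 .
\]
Write $\Psi_k^\theta(x,x+v)$ as an integral over $s$ and over the intermediate points $x_1,\dots,x_k$, with $x_0=x+v$ and $x_{k+1}=x$. Use the increments $v_l=x_{l+1}-x_l$ as variables, and put $E=\sum_{l=0}^k|v_l|^2/s_l$. By the Cauchy--Schwarz inequality, any two of the points are at distance at most $\sqrt E$.

Each heat kernel is differentiated at most once, also in $\nabla_x\Psi_k^\theta$. So the product of the kernels is at most $C^ke^{-E/8}\prod_ls_l^{-1/2}\Gamma_{2s_l}(v_l)$.

The coefficients of the operators $\mathcal W_{a_l}$ are evaluated at $x_l$. Write the difference $y(x_l)-y(x_0)$ as the integral of $\nabla y$ along a segment. By \eqref{eq:shift}, the product of the coefficients, as a function of $x$, has norm at most
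\[
(1+\sqrt E)^ke^{\alpha_0\sqrt E}\,\|a_i\|_*\prod_{l\ne i}\|a_l\|.
\]
Now $(1+\sqrt E)^ke^{\alpha_0\sqrt E-E/8}\le C^kk^{k/2}$, while the Dirichlet integral $\int_{\Sigma_k}\prod_ls_l^{-1/2}\dd s$ is at most $C^kk^{-k/2}$. The kernels $\Gamma_{2s_l}$ convolve to $\Gamma_2(v)$. By Minkowski's inequality, the claim holds for $\Psi_k^\theta$ and $\nabla_x\Psi_k^\theta$, with the better factor $e^{-|v|^2/8}$.

By Cauchy's formula, the same bound holds for $\partial_\theta\Psi_k^\theta$ at $\theta=\frac12$. Finally, Duhamel's formula gives $\Delta_x\Psi_k^\theta=\partial_\theta\Psi_k^\theta-\mathcal W_{a_k}\Psi_{k-1}^\theta$ in distributions. The last term costs a further factor $(1+|v|)e^{\alpha_0|v|}$, which is absorbed by the Gaussian.
\end{proof}

\subsection{Proof of Proposition \ref{prp:Q}}
\emph{Step 1: the density.} For small $\|a\|$, let $\Psi=\sum_k\Psi_k$, with all $a_l=a$, and define
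\begin{equation}\label{eq:r}
r[a](x)=(4\pi)^{d/2}\sum_{\ell\in L'\Z^d}\int_{\R^d}\Psi(x,z)\Psi(x+\ell,z)\dd z .
\end{equation}
Suppose that $a$ is real, smooth and periodic, and put $A_a=y+h-\frac12\Delta y-\frac14|\nabla y|^2$. Then
\[
e^{-y/2}(\Delta+A_a)e^{y/2}=\Delta+\mathcal W_a+y(z),
\]
and $\Psi(\cdot,z)=e^{(\Delta+\mathcal W_a)/2}\delta_z$ by the Dyson expansion. Hence the kernel of $e^{(\Delta+A_a)/2}$ on $\R^d$ is $e^{y(x)/2}\Psi(x,z)$. Using its symmetry and the semigroup property, and periodizing, we obtain
\begin{equation}\label{eq:nr}
\nop[A_a]=(4\pi)^{-d/2}e^y\,r[a].
\end{equation}
So we have to solve $r[y,h]=1$ for $h$.

\emph{Step 2: the linear term.} Let $a$ be general again. The summand $\ell=0$ in \eqref{eq:r} has constant term $1$. To compute its linear term, we use
\[
(4\pi)^{d/2}\Gamma_s\Gamma_{1-s}=\Gamma_{s(1-s)},\qquad(4\pi)^{d/2}\Gamma_s\nabla\Gamma_{1-s}=s\nabla\Gamma_{s(1-s)}.
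\]
The parts $y+h$, $\nabla y\cdot\nabla$ and $-y(z)$ of $\mathcal W_a$ contribute, in this order,
\[
K(y+h)-2\int_0^{1/2}s\,e^{s(1-s)\Delta}\Delta y\dd s-e^{\Delta/4}y .
\]
Since $e^{\Delta/4}y=y+\int_0^{1/2}(1-2s)e^{s(1-s)\Delta}\Delta y\dd s$, this equals $K(y+h-\frac12\Delta y)-y$. Therefore
\begin{equation}\label{eq:R}
K^{-1}(r[a]-1)=h+g*\Delta y+R[a],
\end{equation}
where $R$ is $1-J\Delta$ applied to all terms with $\ell\ne0$ or of degree at least two. Note that $\|g*\Delta y\|_*\le C\|\nabla y\|_*$ by Lemma \ref{lem:J}.

By Leibniz' rule and Lemma \ref{lem:dyson}, the $k$-linear term with index $\ell$ in \eqref{eq:r} and its Laplacian have norm at most $C^ke^{-|\ell|^2/30}\|a_i\|_*\prod_{l\ne i}\|a_l\|$. The constant terms are at most $e^{-|\ell|^2/4}$, and $J$ is bounded in norms of rate $\alpha_0$. Hence $R$ is holomorphic on a fixed ball, and
\[
\|R[a]\|\le C(\|a\|^2+\eta),\qquad\|R'[a]a'\|_*\le C(\|a\|+\eta)\|a'\|_*,
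\]
where $\eta=\sum_{\ell\ne0}e^{-|\ell|^2/30}$. Since $L'\ge1/\hbar$, we have $\eta\le C\hbar^2$.

\emph{Step 3: the fixed point.} Put $q=h+g*\Delta y$. By \eqref{eq:R}, the equation $r=1$ is equivalent to
\[
q=-R[y,\,q-g*\Delta y].
\]
Fix a small $\rho>0$, and let $\|\nabla y\|<\rho$ and $\eta\le\rho^2$. The right-hand side is then a contraction of the ball $\|q\|\le\rho$. Its fixed point $q[y]$ is holomorphic in $y$, commutes with translations, and is real for real $y$. From the equation and its derivative we get, after absorbing small terms,
\begin{equation}\label{eq:q}
\|q[y]\|\le C(\|\nabla y\|^2+\eta),\qquad\|q'[y]f\|_*\le C(\|\nabla y\|+\eta)\|\nabla f\|_* .
\end{equation}
By Cauchy's estimates, the higher derivatives of $q$ are bounded for $\|\nabla y\|\le\rho/2$.

If $y$ is smooth and periodic, then so is $q[y]$, by the argument before \eqref{eq:tameQ}. Thus \eqref{eq:nr} applies, with $r=1$ and $A_a=y-J\Delta y-\frac14|\nabla y|^2+q[y]$.

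\emph{Step 4: scaling back.} Define
\[
Q[y](x)=-\tfrac14\nabla y(x)\cdot\nabla y(x)+\hbar^{-2}\,q[y(\hbar\,\cdot)](x/\hbar).
\]
Choose $\hbar_1$ such that $4\hbar\le\rho/2$, $(d+5)\hbar\le\alpha_0$ and $\eta\le\rho^2$ for $\hbar\le\hbar_1$. Then (1) holds. The map $y\mapsto y(\hbar\,\cdot)$ multiplies gradients by $\hbar$. So (2) and (3) follow from \eqref{eq:q}, from $\eta\le C\hbar^2$, and from the bounds on the higher derivatives. \qed

\section{Solutions on short time intervals}\label{sec:short}

\subsection{Setup}
We pass to the variables $\Lambda x$ and $\Lambda^2t$. Equation \eqref{eq:QDD} keeps its form, up to an additive constant in $A$. The period becomes $L=\Lambda$, and $\hbar$ and $\gamma$ become $\hbar\Lambda$ and $\gamma/\Lambda^2$. \emph{From now on $\hbar$ denotes the new value}, so that \eqref{eq:hyp} gives
\[
\hbar\le\varepsilon_d,\qquad\|\nabla\log\nin\|\le1/C_d .
\]

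Let $y=\log n$. By Lemma \ref{lem:convex} and Proposition \ref{prp:Q}, as long as $\|\nabla y\|<4$, equation \eqref{eq:QDD} is equivalent to
\begin{equation}\label{eq:y}
\partial_ty=\Delta y+|\nabla y|^2+\hbar^2(\Delta B+\nabla y\cdot\nabla B)+\Delta U+\nabla y\cdot\nabla U,\qquad B=Q[y]-J_\hbar\Delta y .
\end{equation}
The density gradient model is \eqref{eq:y} with $J=\frac16$ and $Q[y]=-\frac1{12}\nabla y\cdot\nabla y$. This pair has all the properties that we use, so Sections \ref{sec:short} and \ref{sec:global} apply to both models.

Duhamel's formula for \eqref{eq:y} is
\begin{equation}\label{eq:duh}
y(t)=S(t)y(0)+\int_0^tS(t-s)\big(F+\hbar^2N_0+\hbar^2\nabla\cdot N_1\big)\dd s,
\end{equation}
where
\[
F=|\nabla y|^2+\Delta U+\nabla y\cdot\nabla U,\qquad N_0=-B\Delta y,\qquad N_1=B\nabla y+\nabla Q[y].
\]
By \eqref{eq:tameQ} and interpolation,
\begin{equation}\label{eq:tame}
\begin{gathered}
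\|F\|_{C^k}\le C'(1+\|y\|_{C^{k+1}}),\qquad\|N_1\|_{C^k}\le C'(1+\|y\|_{C^{k+2}}),\\
\|N_0\|_{C^k}\le C'(1+\|y\|_{C^2})(1+\|y\|_{C^{k+2}}).
\end{gathered}
\end{equation}
Here $C'$ may depend on $k$, $L$, $V$, $\gamma$ and $\|y\|$, but not on $\hbar$.

\begin{lemma}\label{lem:local}
For smooth $y(0)$ with $\|\nabla y(0)\|<4$, equation \eqref{eq:y} has a unique maximal smooth solution with $\|\nabla y\|<4$. If $\|\nabla y\|\le2$ and $\|D^2y\|$ is bounded on a finite interval $[0,T)$, then the solution continues beyond $T$.
\end{lemma}

\begin{proof}
We let $(-\Delta)^{-1}$ vanish on constants. The maps $F,N_0,N_1$ are Lipschitz from bounded subsets of $\{y\in C^{k+2}:\|\nabla y\|<4\}$ to $C^k$. For fixed $\hbar$, the operators $S(t)$ and $\nabla S(t)$ from $C^k$ to $C^{k+2}$ have norms $O(t^{-3/4})$ as $t\to0$. So Banach's fixed point theorem solves \eqref{eq:duh} locally in every $C^{k+2}$.

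By \eqref{eq:tame} and the singular Gronwall lemma, all these norms stay bounded as long as the $C^2$ norm does. Smoothness in time follows from the equation. Finally, $\int e^y$ is conserved, so $\|\nabla y\|\le2$ implies a bound on $\|y\|$.
\end{proof}

\subsection{Comparison with the heat flow}
Let $\cT_tf=\log(e^{t\Delta}e^f)$ be the solution operator of $\partial_tf=\Delta f+|\nabla f|^2$. It satisfies
\begin{equation}\label{eq:heat}
\|\nabla\cT_tf\|\le\|\nabla f\|,\qquad D^2\cT_tf\ge-\frac1{2t}.
\end{equation}
Indeed, $\nabla\cT_tf$ is an average of $\nabla f$, and $\cT_tf+|x|^2/(4t)$ is the logarithm of a Laplace transform. Our a priori hypothesis on a time interval is
\begin{equation}\label{eq:H}\tag{H}
\|\nabla y\|\le2,\qquad\|\nabla U\|+\|\Delta U\|\le\nu\le1 .
\end{equation}

\begin{lemma}\label{lem:short}
There is $C_1=C_1(d)$, and for each $\tau_0\ge1$ there are $C_{\tau_0},\hbar_2>0$ depending only on $d$ and $\tau_0$, with the following property. If $\hbar\le\hbar_2$ and \eqref{eq:H} holds on $[0,t]$, where $0<t\le\tau_0$, then $\lambda_t\|D^2y(t)\|\le C_{\tau_0}$ and
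\[
\|\nabla y(t)-\nabla\cT_ty(0)\|\le C_1\min(1,\hbar^2/t)\|\nabla y(0)\|+C_{\tau_0}(\hbar^{1/2}+\nu).
\]
\end{lemma}

\begin{proof}
Assume $\lambda_{\tau_0}\le1$, and let $Y(t)=\sup_{s\le t}\lambda_s\|D^2y(s)\|$. Since $\|B\|+\|\nabla Q[y]\|\le C(1+\|D^2y\|)$, we have
\[
\|N_0(s)\|\le C(1+Y(s))^2\lambda_s^{-2},\qquad\|N_1(s)\|\le C(1+Y(s))\lambda_s^{-1}.
\]
Let $I(t)$ be the contribution of $N_0$ and $N_1$ to \eqref{eq:duh}. For $i,l\le3$ we have $\hbar^2\int_0^t\lambda_{t-s}^{-i}\lambda_s^{-l}\dd s=C\lambda_t^{4-i-l}$. So \eqref{eq:S1} gives
\begin{equation}\label{eq:I}
\|\nabla^kI(t)\|\le C(1+Y(t))^2\lambda_t^{2-k}\qquad\text{for }k=1,2 .
\end{equation}
Further, $\|F\|\le C$ and $\|\nabla^2S(t)\|\le Ct^{-1/2}\lambda_t^{-1}$. Hence
\[
Y(t)\le C(1+\tau_0^{1/2})+C\lambda_{\tau_0}(1+Y(t))^2 .
\]
As $Y$ is continuous and $Y(0)=0$, it follows that $Y\le C_{\tau_0}$ if $\hbar$ is small.

Next, $\bar y(t)=\cT_ty(0)$ satisfies
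\begin{align*}
y(t)-\bar y(t)&=(S(t)-e^{t\Delta})y(0)+\int_0^t\big(S(t-s)-e^{(t-s)\Delta}\big)|\nabla\bar y|^2\dd s\\
&\quad+\int_0^tS(t-s)\big(F-|\nabla\bar y|^2\big)\dd s+I(t).
\end{align*}
Put $u(t)=\|\nabla(y-\bar y)(t)\|$. By \eqref{eq:S2}, the gradient of the first term is at most
\[
u_0(t):=C_1\min(1,\hbar^2/t)\|\nabla y(0)\|\le2C_1\hbar^{1/2}t^{-1/4}.
\]
Using \eqref{eq:S1}, \eqref{eq:S2} and \eqref{eq:I} for the other terms, we get
\[
u(t)\le u_0(t)+C_{\tau_0}(\hbar^{1/2}+\nu)+C\int_0^t(t-s)^{-1/2}u(s)\dd s .
\]
Now apply the singular Gronwall lemma to $(u-u_0)_+$.
\end{proof}

\section{The global gradient bound}\label{sec:global}

\subsection{A weighted entropy estimate}
For $\sigma\ge1$, define
\[
\psi_\sigma(z)=\max_{|\xi|\le3}\big(\xi\cdot z-\sigma|\xi|^2\big)=
\begin{cases}|z|^2/(4\sigma)&\text{if }|z|\le6\sigma,\\3|z|-9\sigma&\text{otherwise.}\end{cases}
\]
Its gradient is the projection of $z/(2\sigma)$ onto the ball of radius $3$. We use two choices of a test function $\psi$, an exponent $p$ and a domain of integration:
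\begin{itemize}
\item[(a)] $\psi=0$ and $p=d+1$, on $\T^d_L$;
\item[(b)] $\psi(s,z)=\psi_{t+1-s}(z-x)$ for $s\le t$, with $(t,x)$ fixed, and $p\in\{\frac12,2\}$, on $\R^d$.
\end{itemize}
In both cases,
\[
\partial_s\psi=|\nabla\psi|^2,\qquad|\nabla\psi|\le3,\qquad\kappa(s):=\|D^2\psi(s)\|\le C.
\]
In case (b), moreover, $\kappa(s)\le C/(t+1-s)$. We put $w=y-\psi$ and $\av f=\int fe^{pw}\big/\int e^{pw}$.

\begin{lemma}\label{lem:ent}
There is $\hbar_3=\hbar_3(d)>0$ such that, if $\hbar\le\hbar_3$ and $y$ solves \eqref{eq:y} with $\|\nabla y\|\le2$, then
\begin{equation}\label{eq:ent}
\frac1{p-1}\,\frac{\mathrm d}{\mathrm ds}\log\|e^w\|_{L^p}\le-\frac12\av{|\nabla w|^2}+C\kappa+\frac{\av{\Delta U+\nabla y\cdot\nabla U}}{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\|f\|_*=\av{|f|^2}^{1/2}$. In case (b), $e^{pw}$ decays exponentially, and $\|\cdot\|_*$ is a norm of rate $5$. In case (a), on periodic functions, it is the limit as $\delta\to0$ of the normalized norms with weights $e^{py/2-\delta|z|}$. So in both cases we may use estimates that hold for all norms of rate $d+5$.

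Let $\omega$ be a weight of that rate. By Lemma \ref{lem:J}, the operator $\omega J_\hbar\omega^{-1}-J_\hbar$ has $L^2$ norm at most $\int|g(v)|(e^{(d+5)\hbar|v|}-1)\dd v\le C\hbar$. Since $\inf j>0$, for small $\hbar$ we obtain
\begin{equation}\label{eq:garding}
\av{fJ_\hbar f}\ge c\|f\|_*^2,\qquad\|J_\hbar f\|_*\le C\|f\|_* .
\end{equation}

The derivative of $\log\|e^w\|_{L^p}$ is $\av{\partial_sw}$. Put $X_1=\|\nabla w\|_*$ and $X_2=\|\Delta w\|_*$. Integration by parts gives $\av{\Delta w}=-pX_1^2$ and $p\av{\nabla\psi\cdot\nabla w}=-\av{\Delta\psi}$. Hence
\begin{equation}\label{eq:classical}
\av{\Delta y+|\nabla y|^2-\partial_s\psi}=-(p-1)X_1^2+\big(1-\tfrac2p\big)\av{\Delta\psi}.
\end{equation}

For the quantum term, introduce the bounded Lipschitz vector field $Z=\nabla y-p\nabla w=\nabla\psi+(1-p)\nabla w$. Then
\[
\av{\Delta B+\nabla y\cdot\nabla B}=\av{Z\cdot\nabla B}.
\]
We split $B=Q[\psi]+B_1$, where
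\[
B_1=-J_\hbar\Delta w+E_1,\qquad E_1=Q[y]-Q[\psi]-J_\hbar\Delta\psi .
\]
By Proposition \ref{prp:Q}(3), we have $\|\nabla Q[\psi]\|\le C\kappa$ and $\|E_1\|_*\le C(X_1+\kappa)$. So $Q[\psi]$ contributes $O(\kappa)$. A second integration by parts gives
\[
\av{Z\cdot\nabla B_1}=\av{B_1\,((p-1)\Delta w+E_2)},\qquad E_2=-\Delta\psi-pZ\cdot\nabla w,
\]
and again $\|E_2\|_*\le C(X_1+\kappa)$. With \eqref{eq:garding} and Young's inequality, we arrive at
\[
\frac{\av{Z\cdot\nabla B}}{p-1}\le-cX_2^2+C(X_1+\kappa)(X_1+X_2+\kappa)+C\kappa\le C(X_1^2+\kappa).
\]
Multiply this by $\hbar^2$, add \eqref{eq:classical} divided by $p-1$, and choose $\hbar_3$ with $C\hbar_3^2\le\frac12$.
\end{proof}

\subsection{Comparison on all time scales}
The factor $p-1$ in \eqref{eq:ent} changes sign, so the lemma gives an upper bound for $p=2$ and a lower bound for $p=\frac12$.

\begin{proposition}\label{prp:long}
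Let $\hbar\le\hbar_3$ and $\tau\ge1$. If \eqref{eq:H} holds on $[t-\tau,t]$, then
\[
\|y(t)-\cT_\tau y(t-\tau)\|\le C\big(\log(2+\tau)+\nu\tau\big).
\]
\end{proposition}

\begin{proof}
Fix $x$, take $\psi$ as in (b), and let $\bar w(s)=\max_zw(s,z)$. For $s\in[t-\tau,t]$, the function $w(s,\cdot)$ is $5$-Lipschitz, and
\begin{equation}\label{eq:tail}
w(s,z)\le w(s,x)-|z-x|+9(t+1-s).
\end{equation}
The Lipschitz bound controls $\int e^{pw}$ from below, and \eqref{eq:tail} controls it from above. We get
\begin{equation}\label{eq:laplace}
\big|\log\|e^{w(s)}\|_{L^p}-\bar w(s)\big|\le C\log(2+\tau)\qquad\text{for }p\in\{\tfrac12,1,2\}.
\end{equation}
Integrate \eqref{eq:ent} over $[t-\tau,t]$, for $p=2$ and for $p=\frac12$. Since $\int\kappa\dd s\le C\log(2+\tau)$, this yields
\[
|\bar w(t)-\bar w(t-\tau)|\le C\big(\log(2+\tau)+\nu\tau\big).
\]
By \eqref{eq:tail}, we have $0\le\bar w(t)-y(t,x)\le9$.

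It remains to compare $\bar w(t-\tau)$ with $\cT_\tau y(t-\tau)(x)$. Since $|z|^2/(4\tau)\ge\psi_{\tau+1}(z)$, estimate \eqref{eq:laplace} with $p=1$ gives
\[
\cT_\tau y(t-\tau)(x)\le\bar w(t-\tau)+C\log(2+\tau).
\]
At a maximum point $z_*$ of $w(t-\tau,\cdot)$ we have $|\nabla\psi|\le2$, so $|z_*-x|\le4(\tau+1)$. On the unit ball around $z_*$, therefore, $|z-x|^2/(4\tau)\le\psi_{\tau+1}(z-x)+18$. Restricting the heat convolution to this ball gives the matching lower bound.
\end{proof}

\begin{proposition}\label{prp:dyadic}
Let $\hbar\le\hbar_3$, $t\ge\tau_0\ge1$ and $\|\nabla y(0)\|\le1$. If \eqref{eq:H} holds on $[0,t]$, then
\[
\|\nabla\cT_{\tau_0}y(t-\tau_0)\|\le1+C_2\big(\tau_0^{-1/3}+\sqrt\nu\,\log(2+L)\big),\qquad C_2=C_2(d).
\]
\end{proposition}

\begin{proof}
Put $f_\tau=\cT_\tau y(t-\tau)$. Let $1\le\tau\le\tau'\le\min(2\tau,t)$. Both $f_\tau$ and $f_{\tau'}$ approximate $y(t)$, so Proposition \ref{prp:long} gives
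\[
\delta:=\|f_\tau-f_{\tau'}\|\le C(\log(2+\tau)+\nu\tau).
\]
By the semi-convexity in \eqref{eq:heat}, for all $x$ and $v$,
\[
v\cdot\nabla f_\tau(x)-\frac{|v|^2}{4\tau}\le f_\tau(x+v)-f_\tau(x)\le|v|\,\|\nabla f_{\tau'}\|+2\delta .
\]
Optimizing in $v$, we find
\begin{equation}\label{eq:step}
\|\nabla f_\tau\|\le\|\nabla f_{\tau'}\|+\sqrt{2\delta/\tau}\le\|\nabla f_{\tau'}\|+C(\tau^{-1/3}+\sqrt\nu).
\end{equation}

We claim that $\|\nabla f_{\tau_*}\|\le1$ at the scale $\tau_*=\min(t,dL\tau_0)$. If $\tau_*=t$, this follows from \eqref{eq:heat}. Otherwise, take for $v$ plus or minus a period in a coordinate direction. Semi-convexity then gives $|\partial_if_{\tau_*}|\le L/(4\tau_*)\le1/(4d)$.

Now sum \eqref{eq:step} over the scales $\min(2^i\tau_0,\tau_*)$. There are at most $C\log(2+L)$ of them.
\end{proof}

\subsection{The self-consistent potential}

\begin{lemma}\label{lem:U}
Let $\hbar\le\hbar_3$. If $\|\nabla y\|\le2$ on $[0,t]$, then $\|\nabla U\|+\|\Delta U\|\le C_M/\Lambda$ on $[0,t]$, where $C_M$ depends only on $d$ and $M$.
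\end{lemma}

\begin{proof}
We use case (a) of Lemma \ref{lem:ent}, and return to the original variables for this proof. Since $\|\nin\|_{L^p}\ge1$, we have $\gamma\le M$, and so $\Delta U\le\Delta V+\gamma\le C_M$. After an integration by parts, \eqref{eq:ent} becomes
\[
\frac{\mathrm d}{\mathrm dt}\int n^p\le-c\int|\nabla n^{p/2}|^2+(p-1)\int n^p\Delta U\le-c\int|\nabla n^{p/2}|^2+C_M\int n^p .
\]
As $\int n=1$, interpolation gives $\int n^p\le\delta\int|\nabla n^{p/2}|^2+C_\delta$ for every $\delta>0$. So the right-hand side is at most $C_M-\int n^p$. Hence $\|n\|_{L^p}\le\max(\|\nin\|_{L^p},C_M)$, and $\gamma\|n\|_{L^p}\le C_M$.

Since $p>d$, it follows that $\|\nabla U\|\le C_M$. Since $\log n$ is $2\Lambda$-Lipschitz, we also have $\|n\|\le C\Lambda^{d/p}\|n\|_{L^p}$, and thus $\|\Delta U\|\le C_M\Lambda$. Rescaling divides these two bounds by $\Lambda$ and $\Lambda^2$, respectively.
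\end{proof}

\subsection{Proof of global existence}
Put $C_d=1+C_1$ and $\nu=C_M/\Lambda$. We choose the remaining constants in this order:
\begin{itemize}
\item $\tau_0=\tau_0(d)\ge1$ such that $C_2\tau_0^{-1/3}\le\frac14$;
\item $\varepsilon_d\le\min(\hbar_1,\hbar_2,\hbar_3)$ such that $2C_1\varepsilon_d^2+C_{\tau_0}\varepsilon_d^{1/2}\le\frac14$;
\item $\Lambda_0$ such that $\nu\le1$ and $C_{\tau_0}\nu+C_2\sqrt\nu\log(2+\Lambda)\le\frac14$ for all $\Lambda\ge\Lambda_0$.
\end{itemize}
Let $y$ be the maximal solution from Lemma \ref{lem:local}, and suppose that $\|\nabla y\|\le2$ on $[0,t]$. By Lemma \ref{lem:U}, hypothesis \eqref{eq:H} holds there.

If $t\le\tau_0$, then Lemma \ref{lem:short} and \eqref{eq:heat} give $\|\nabla y(t)\|\le(1+C_1)\|\nabla y(0)\|+\frac12\le\frac32$. If $t>\tau_0$, then Lemma \ref{lem:short} on $[t-\tau_0,t]$ and Proposition \ref{prp:dyadic} give $\|\nabla y(t)\|\le\frac74$.

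By continuity, $\|\nabla y\|\le2$ on the whole interval of existence. Lemma \ref{lem:short}, applied on intervals of length at most one, then bounds $\|D^2y\|$ away from $t=0$. So the solution is global by Lemma \ref{lem:local}. Any other classical solution with the same datum agrees with it as long as its own gradient is less than $4$, and hence for all times. This proves existence, uniqueness and \eqref{eq:main} for both models. \qed

\section{The long-time, semi-classical and continuous limits}\label{sec:limits}

In this section, constants may depend on $\Lambda$. By \eqref{eq:main}, $n$ is bounded above and away from zero, uniformly in $t$ and $\hbar$. For bounded probability densities we use that $\int m\log(m/n)\ge c\|m-n\|_{L^2}^2$.

\subsection{Convergence to equilibrium}
Let $n$ solve \eqref{eq:QDD}. Define the free energy and its dissipation by
\[
\mathcal E=\int n(A+V)+\frac\gamma2\int(n-1)(-\Delta)^{-1}(n-1),\qquad\cD=\int n|\nabla(A+U)|^2 .
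\]
By Lemma \ref{lem:convex}, $\int n\,\partial_tA=\frac{\mathrm d}{\mathrm dt}\int n=0$. Hence $\dot{\mathcal E}=-\cD$.

Let a tilde denote values at another time. By \eqref{eq:convex} and Poincar\'e's inequality,
\[
\mathcal E-\tilde{\mathcal E}\le\int(A+U)(n-\tilde n)-\int\tilde n(\tilde A-A)\le C\cD^{1/2}\|n-\tilde n\|_{L^2}-c\|n-\tilde n\|_{L^2}^2\le C\cD .
\]
Thus $\int_t^\infty\cD\le C\cD(t)$, and therefore
\begin{equation}\label{eq:decay}
\int_t^\infty\cD\dd s\le C\cD(0)e^{-ct},
\end{equation}
with $c$ and $C$ independent of $\hbar$. Since $\|\partial_tn\|_{H^{-1}}^2\le C\cD$, the density converges exponentially fast in $H^{-1}$ to a limit $n_\infty$. By \eqref{eq:main} and interpolation, the same holds in the supremum norm.

For fixed $\hbar$, the potential $A(t)$ is uniformly bounded, by \eqref{eq:closure} and Lemma \ref{lem:short}. Along a suitable sequence of times with $\cD\to0$, the function $A+U$ converges almost everywhere to a constant $c_\infty$. Dominated convergence in \eqref{eq:FK} gives $n_\infty=\nop[c_\infty-U_\infty]$, so $n_\infty$ is an equilibrium.

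Two equilibria of unit mass satisfy $\int(n-\tilde n)(A-\tilde A)=-\int(n-\tilde n)(U-\tilde U)\le0$, and so they coincide by \eqref{eq:convex}. This completes the proof of Theorem \ref{thm:1}. \qed

\subsection{Proof of Theorem \ref{thm:2}}
Constants may now depend on the data, but not on $\hbar$ or on time. Put $|f|_k=\|f\|_{C^{k+1}}+\hbar^{1/2}\|f\|_{C^{k+2}}$. By \eqref{eq:S1},
\[
|S(t)(f_0+\hbar\nabla\cdot f_1)|_k\le C(1+t^{-3/4})\big(\|f_0\|_{C^k}+\|f_1\|_{C^k}\big).
\]
Suppose that $\partial_tf=(\Delta-\hbar^2J_\hbar\Delta^2)f+f_0+\hbar\nabla\cdot f_1$. For $\mu\ge1$, Duhamel's formula for the semigroup $e^{-\mu t}S(t)$ yields
\begin{equation}\label{eq:damped}
\sup|f|_k\le C|f(0)|_k+C\mu^{-1/4}\sup\big(\mu\|f\|_{C^k}+\|f_0\|_{C^k}+\|f_1\|_{C^k}\big),
\end{equation}
where the suprema are taken over any interval $[0,T]$.

\emph{Step 1: uniform regularity.} For either model, apply \eqref{eq:damped} to $y$, with $f_0=F+\hbar^2N_0$ and $f_1=\hbar N_1$. For $k=0$ and $\mu=1$, estimate \eqref{eq:tame} gives
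\[
\sup|y|_0\le C+C\hbar^{1/2}(1+\sup|y|_0)^2 .
\]
By continuity in $T$, it follows that $|y|_0\le C$ for small $\hbar$. For $k\ge1$, we then have
\[
\sup|y|_k\le C+C\mu^{3/4}\sup|y|_{k-1}+C\mu^{-1/4}\sup|y|_k .
\]
Take $\mu$ large and use induction. Thus $y$ is bounded in every $C^k$. So is $A$, once we drop the constant in \eqref{eq:closure}.

\emph{Step 2: consistency.} Let $(n,A,U)$ solve \eqref{eq:QDD}, with $y=\log n$. The terms $\ell\ne0$ in \eqref{eq:FK} are exponentially small. Expand the term $\ell=0$ in $\hbar$. The odd orders vanish because $b$ is symmetric, and
\[
\mathbb E\int_0^1(b_s^i)^2\dd s=\frac13,\qquad\mathbb E\Big(\int_0^1b_s^i\dd s\Big)^2=\frac16 .
\]
By Step 1, we obtain $y=A+\hbar^2(\frac16\Delta A+\frac1{12}|\nabla A|^2)+O(\hbar^4)$ in every $C^k$. Hence \eqref{eq:DG} holds up to $O(\hbar^4)$ in every $C^k$.

Let $(m,\tilde A,\tilde U)$ solve the density gradient model, and put $f=\log(m/n)$. Subtracting the equations, we see that \eqref{eq:damped} applies with $J=\frac16$, $f(0)=0$ and $\|f_0\|_{C^k}+\|f_1\|_{C^k}\le C(|f|_k+\hbar^4)$. Take $\mu$ large, and interpolate $C^k$ between $C^{k+1}$ and $L^2$. This gives
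\begin{equation}\label{eq:highlow}
\sup|f|_k\le C\sup\|f\|_{L^2}+C\hbar^4 .
\end{equation}

\emph{Step 3: stability.} Put $u=\tilde U-U$, $v=\nabla(A+U)$ and $\phi=\tilde A-A-f$. By Step 2, $\|\nabla\phi\|\le C\hbar^2|f|_2+C\hbar^4$. The relative entropy $\cH=\int mf+\frac12\int(m-n)u$ satisfies
\[
\dot\cH=-\int m\,\nabla(f+u)\cdot\nabla(f+u+\phi)-\int(m-n)\,v\cdot\nabla u .
\]
Moreover,
\[
c\|f\|_{L^2}^2\le\cH\le\int(m-n)(f+u)\le C\|f\|_{L^2}\|\nabla(f+u)\|_{L^2}.
\]
Consequently,
\[
\dot\cH\le(-c+C\|v\|)\cH+C\|\nabla\phi\|^2 .
\]
By Step 1, $v$ is uniformly Lipschitz, so $\|v\|\le C\cD^{1/(d+2)}$. Then \eqref{eq:decay} shows that $\int_0^\infty\|v\|\dd t\le C$. Gronwall's lemma gives $\sup\|f\|_{L^2}\le C\hbar^2\sup|f|_2+C\hbar^4$. Insert this into \eqref{eq:highlow}, first for $k=2$ and small $\hbar$, and then for every $k$. \qed

\subsection{Proof of Theorem \ref{thm:3}}
We use the following facts from \cite[Section 6]{MR}. Any sequence of discrete solutions with mesh size tending to zero has a subsequence that converges, locally uniformly on $[0,\infty)\times\T$, to a continuous probability density $m$ with $m(0)=\nin$. If $m>0$ on $[0,T]\times\T$, then there is $\tilde A\in L^2(0,T;H^1)$ with
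\[
m=\nop[\tilde A]\quad\text{for a.e. }t,\qquad\partial_tm=\partial_x(m\,\partial_x\tilde A).
\]
Let $(n,A)$ be the classical solution. It suffices to show that $m=n$ on every such interval. Indeed, $n$ has a positive lower bound, so $m$ then cannot reach zero.

The functional $\mathcal F(m)=\sup_{\varphi\in H^1}\big(\av{m,\varphi}-\int\nop[\varphi]+1\big)$ is convex and lower semi-continuous on $H^{-1}$; here the brackets denote duality. By \eqref{eq:convex}, for a.e.\ $t$ the supremum is attained at $\tilde A$, so $\tilde A\in\partial\mathcal F(m)$. Also, $m\in H^1(0,T;H^{-1})$. By the chain rule for convex functionals \cite[Lemme 3.3]{Br}, $\mathcal F(m)$ is absolutely continuous on $[0,T]$, with derivative $\av{\partial_tm,\tilde A}$.

Put $W=\tilde A-A$ and $\cH=\mathcal F(m)-\int mA$. Then $\cH(0)=0$, and \eqref{eq:convex} gives $\cH=\int mW\ge c\|m-n\|_{L^2}^2$ for a.e.\ $t$. By Lemma \ref{lem:convex}, we have $\int n\,\partial_tA=0$ and $\int W\partial_tn=\int\partial_tA\;\nop'[A]W$. Therefore
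\[
\dot\cH=-\int m(\partial_xW)^2-\int(m-n)\,\partial_xA\,\partial_xW-\int\partial_tA\,\big(m-n-\nop'[A]W\big).
\]
The last bracket is non-negative by \eqref{eq:convex}, and its integral is
\[
-\int nW\le\int(m-n)W\le C\|m-n\|_{L^2}\|\partial_xW\|_{L^2}.
\]
Since $\partial_xA$ and $\partial_tA$ are bounded and $m$ is bounded below, Young's inequality gives $\dot\cH\le C\cH$. Hence $\cH=0$ and $m=n$. \qed

\appendix
\section{Kernel estimates}

\begin{proof}[Proof of Lemma \ref{lem:J}]
The symbol of $K$ is $\chi(\xi\cdot\xi)$, where
\[
\chi(\zeta)=\int_0^1e^{-s(1-s)\zeta}\dd s=2\int_0^{1/4}e^{-u\zeta}(1-4u)^{-1/2}\dd u .
\]
This entire function satisfies $0<\chi<1$ on $(0,\infty)$ and $\chi(\zeta)=1-\zeta/6+O(\zeta^2)$ near zero. In the sector $|\arg\zeta|\le\pi/4$, it satisfies $\chi(\zeta)=2/\zeta+O(|\zeta|^{-2})$ at infinity.

We have $j(\xi)=(1/\chi(\zeta)-1)/\zeta$ with $\zeta=\xi\cdot\xi$. So $j$ has a positive lower bound on $\R^d$. It is holomorphic in a region $|\operatorname{Im}\xi|<c(1+|\operatorname{Re}\xi|)$, where $j-\frac12=O((1+|\xi|)^{-2})$. By Cauchy's estimates,
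\[
|\partial^\beta(j-\tfrac12)(\xi+i\eta)|\le C(1+|\xi|)^{-2-|\beta|}\qquad\text{for }\xi,\eta\in\R^d,\ |\eta|\le c/2 .
\]
Symbols of negative order have integrable kernels, and the shift by $i\eta$ multiplies the kernel by $e^{\eta\cdot x}$. Applied to $j-\frac12$ and $\xi(j-\frac12)$, this proves the claim on $g$.

For \eqref{eq:S1}, let $\varrho=\max(t^{1/2},\lambda_t)$. After the substitution $\xi\mapsto\xi/\varrho$, the symbol of $S(t)$ is $e^{-P}$, where
\[
P(\xi)=(t/\varrho^2)|\xi|^2+(\lambda_t/\varrho)^4|\xi|^4j(\hbar\xi/\varrho).
\]
Uniformly in $t$ and $\hbar$, we have $P\ge c|\xi|^2$ for $|\xi|\ge1$, and $|\partial^\beta P|\le C(1+|\xi|^4+|\xi|^{4-|\beta|})$. Let $N=\lfloor d/2\rfloor+1$. Since $|\xi|^{4-N}$ is locally square integrable, every function $\xi^\beta e^{-P}$ is uniformly bounded in $H^N(\R^d)$. So its inverse Fourier transform is uniformly bounded in $L^1$, which is \eqref{eq:S1}.

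Finally,
\[
S(t)-e^{t\Delta}=-\hbar^2\int_0^tS(t-s)e^{s\Delta}J_\hbar\Delta^2\dd s .
\]
Let all derivatives fall on the factor whose time is at least $t/2$. This bounds the left-hand side of \eqref{eq:S2} by $C\hbar^2t^{-1-k/2}$, and the bound $Ct^{-k/2}$ follows from \eqref{eq:S1}. The same arguments apply to $j=\frac16$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AI} M.~G. Ancona and G.~J. Iafrate, Quantum correction to the equation of state of an electron gas in a semiconductor, \emph{Phys. Rev. B} 39 (1989).
\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987).
\bibitem{BLS} P.~M. Bleher, J.~L. Lebowitz and E.~R. Speer, Existence and positivity of solutions of a fourth-order nonlinear PDE describing interface fluctuations, \emph{Comm. Pure Appl. Math.} 47 (1994).
\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
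\bibitem{Da} E.~B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, \emph{Amer. J. Math.} 109 (1987).
\bibitem{DMR} P. Degond, F. M\'ehats and C. Ringhofer, Quantum energy-transport and drift-diffusion models, \emph{J. Stat. Phys.} 118 (2005).
\bibitem{DR} P. Degond and C. Ringhofer, Quantum moment hydrodynamics and the entropy principle, \emph{J. Stat. Phys.} 112 (2003).
\bibitem{DP} R. Duboscq and O. Pinaud, A constrained optimization problem in quantum statistical physics, arXiv:1904.00600.
\bibitem{F} J. Fischer, Uniqueness of solutions of the Derrida--Lebowitz--Speer--Spohn equation and quantum drift-diffusion models, \emph{Comm. Partial Differential Equations} 38 (2013).
\bibitem{GM} S. Gallego and F. M\'ehats, Entropic discretization of a quantum drift-diffusion model, \emph{SIAM J. Numer. Anal.} 43 (2005).
\bibitem{GST} U. Gianazza, G. Savar\'e and G. Toscani, The Wasserstein gradient flow of the Fisher information and the quantum drift-diffusion equation, \emph{Arch. Ration. Mech. Anal.} 194 (2009).
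\bibitem{JM} A. J\"ungel and D. Matthes, The Derrida--Lebowitz--Speer--Spohn equation: existence, nonuniqueness, and decay rates of the solutions, \emph{SIAM J. Math. Anal.} 39 (2008).
\bibitem{MR} D. Matthes and E.-M. Rott, The spatially discrete to continuous limit in the nonlocal quantum diffusion equation, arXiv preprint, February 2025.
\bibitem{MSS} D. Matthes, G. Savar\'e and A. Schlichting, Maximal monotonicity and contraction semigroup for the quantum drift-diffusion (Derrida--Lebowitz--Speer--Spohn) equation, arXiv:2608.16792.
\bibitem{MP} F. M\'ehats and O. Pinaud, An inverse problem in quantum statistical physics, \emph{J. Stat. Phys.} 140 (2010).
\bibitem{Mo} J. Moser, A Harnack inequality for parabolic differential equations, \emph{Comm. Pure Appl. Math.} 17 (1964).
\bibitem{NSS} S. Nishibata, N. Shigeta and M. Suzuki, Asymptotic behaviors and classical limits of solutions to a quantum drift-diffusion model for semiconductors, \emph{Math. Models Methods Appl. Sci.} 20 (2010).
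\bibitem{P} O. Pinaud, The quantum drift-diffusion model: existence and exponential convergence to the equilibrium, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36 (2019).
\bibitem{Sut} S.~M. Sutter, M. Penz, M. Ruggenthaler, R. van Leeuwen and K.~J.~H. Giesbertz, $v$-Representability on a one-dimensional torus at elevated temperatures, arXiv:2508.07784.
\end{thebibliography}

\end{document}
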